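\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\newtheorem{thm}{Theorem}
\newtheorem*{thmquote}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\tor}{(\C^*)^2}
\newcommand{\dd}{\partial}
\newcommand{\am}{\mathcal{A}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Area}{\operatorname{Area}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title{The maximal area of the amoeba of a sparse curve.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The area of the amoeba of a plane curve is at most $\pi^2$ times the
area of its Newton polygon, and Mikhalkin and Rullg{\aa}rd showed that
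only Harnack curves attain this bound. We prove that a polynomial with
$k$ terms, of any degree, has an amoeba of area at most $12\pi^2(k-2)$.
Harnack curves reach $\pi^2(k-\frac52)$, so this is optimal up to the
constant factor.

We also sharpen the bound in terms of the polygon, keeping Harnack
curves as the only case of equality: each monomial missing from a given
side lowers the bound by $\pi^2/2$.
\end{abstract}

\section{Introduction.}
Consider a Laurent polynomial $f(z)=\sum_{\alpha\in S}a_\alpha z^\alpha$
in two variables, with all $a_\alpha\in\C^*$. The set $S\subset\Z^2$ is
its support, $k=\#S$ is its number of terms, and the convex hull
$\Delta$ of $S$ is its Newton polygon. The {\em amoeba} $\am$ of $f$,
introduced in \cite{GKZ}, is the image of the curve
$A=\{f=0\}\subset\tor$ under $\Log(z_1,z_2)=(\log|z_1|,\log|z_2|)$.
We assume throughout that $\Area(\Delta)>0$, since otherwise $\am$ is
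a finite union of lines.

\begin{thmquote}[Passare, Rullg{\aa}rd \cite{PR};
Mikhalkin, Rullg{\aa}rd \cite{MR}]
We have
\begin{equation}\label{areaineq}
\Area(\am)\le\pi^2\Area(\Delta).
\end{equation}
Equality holds if and only if some multiplicative translate of $A$ is a
real curve whose real part is a (possibly singular) Harnack curve for
$\Delta$.
\end{thmquote}

In the case of equality we call $f$ a {\em Harnack polynomial}.
Such polynomials exist for every $\Delta$ and are irreducible,
see \cite{Mi1}, \cite{MR}.

The right-hand side of \eqref{areaineq} does not see which lattice
points of $\Delta$ carry a monomial, and it is unbounded already for
trinomials. Our main result determines, up to a constant factor, the
maximal area for a given number of terms.

\begin{thm}\label{main}
If $f$ has $k$ terms, then
$$\Area(\am)\le 12\pi^2(k-2).$$
\end{thm}

No assumption is made on the degree, the coefficients or the
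singularities. For example, a curve $p(z_1)=q(z_2)$ of degree $d$ has
an amoeba of area $O(d)$, where \eqref{areaineq} gives $\pi^2d^2/2$.
The linear order cannot be lowered, even if the polygon is prescribed.

\begin{cor}\label{sharp}
For $k\ge3$ the supremum of $\Area(\am)$ over polynomials with at most
$k$ terms lies between $\pi^2(k-\frac52)$ and $12\pi^2(k-2)$.
If $\Delta$ has $v$ vertices and $v+3\le k\le\#(\Delta\cap\Z^2)$, then
the supremum over those with Newton polygon $\Delta$ is at least
$\frac{\pi^2}2(k-v-2)$.
\end{cor}

By Descartes' rule, a non-zero multiple of a polynomial with $n$
positive roots has more than $n$ terms. Theorem \ref{main} gives
a counterpart in two variables.

\begin{cor}\label{multiples}
Let $h$ be a Harnack polynomial whose Newton polygon contains $n$
lattice points. Then every non-zero multiple of $h$ has more than
$n/24$ terms.
\end{cor}

Our second result improves the quoted theorem with no loss in the
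constant. The {\em lattice distance} from a side $\delta$ of $\Delta$
is the primitive integral affine function which vanishes on $\delta$
and is non-negative on $\Delta$. Call two sides {\em separated} if they
are parallel, or if no point of $\Delta$ is at lattice distance less
than $1$ from both.

\begin{thm}\label{sides}
Choose any set of pairwise separated sides of $\Delta$, for instance a
single side. Let $\nu$ be the number of lattice points on these sides
which do not belong to $S$. Then
\begin{equation}\label{sideineq}
\Area(\am)\le\pi^2\Bigl(\Area(\Delta)-\frac\nu2\Bigr),
\end{equation}
with equality if and only if $f$ is a Harnack polynomial.
\end{thm}

The coefficient $\frac12$ of $\nu$ cannot be increased, because
$1+z_1^n+z_2$ has $\Area(\Delta)=n/2$ and $\nu=n-1$.

\begin{rmk}
We do not determine the best constant in Theorem \ref{main}.
Let $i$ and $b$ be the numbers of points of $S$ in the interior and on
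the boundary of $\Delta$. We expect that
$$\Area(\am)\le\pi^2\Bigl(i+\frac b2-1\Bigr),$$
which would make $\pi^2(k-\frac52)$ the exact supremum. By Pick's
formula, Theorem \ref{sides} proves this when all missing monomials lie
on pairwise separated sides, in particular for all polygons of lattice
width one. We have not proved it in general. It would imply that Harnack
polynomials have full support; for non-singular curves this is deduced
from the theory of dimers in \cite{Ni2}.
\end{rmk}

\begin{rmk}
Inequality \eqref{areaineq} was extended to half-dimensional varieties
by Mikhalkin \cite{Mi2}. Lower bounds and extremal varieties are studied
by Nisse \cite{Ni1}, and random curves by Ki\c{s}isel and Welschinger
\cite{KW}. For reduced $f$, a bound of the form $2^{O(k^2)}$ follows by
combining the comparison of amoebas with coamoebas in \cite{Mi2} with
Khovanskii's fewnomial theorem \cite{Kh}. We know of no earlier bound
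polynomial in $k$. It is shown in \cite{AKNR} that $\am$ lies within
distance $\log(k-1)$ of a tropical curve, but such a neighborhood has
infinite area.

Several of our tools are borrowed. The use of Descartes' rule along rays
for complex polynomials is classical, see \cite{Sch}, \cite{Ha}.
Variation of arguments along rays is used in \cite{Ni1} to bound areas
from below. The random weights of Section \ref{leading} are the
Gumbel-max trick of probability theory, and we use them in the spirit
of the sampling method of Clarkson and Shor \cite{CS}.
\end{rmk}

\section{Descartes' rule and the minimum modulus.}
For a function $U$ on $\C^*$ put
$$I(U)=\int_\R\Bigl(\sup_{|z|=e^t}U-\inf_{|z|=e^t}U\Bigr)\,dt.$$
Let $p(z)=\sum_{j=1}^nc_jz^{d_j}$, where $c_j\in\C^*$ and
$d_1<\dots<d_n$ are integers. Then $I(\log|p|)$ is the area of the
amoeba of $z_2=p(z_1)$.

\begin{lem}\label{descartes}
We have $I(\log|p|)\le\frac{\pi^2}2(n-1)$. The inequality is strict
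unless $d_1,\dots,d_n$ are consecutive integers.
\end{lem}

\begin{proof}
Put $v_j(\theta)=c_je^{id_j\theta}$ and consider the real Laurent
polynomials
$$P_{\theta,\phi}(\rho)=\Im\bigl(e^{-i\phi}p(\rho e^{i\theta})\bigr)
=\sum_j\Im\bigl(e^{-i\phi}v_j(\theta)\bigr)\rho^{d_j}.$$
Let $Z(\theta,\phi)$ be the number of positive roots of
$P_{\theta,\phi}$, and $V(\theta,\phi)$ the number of sign changes of
its coefficients. Both are $\pi$-periodic in $\phi$, and $Z\le V$ almost
everywhere by Descartes' rule.

Write $z=e^{t+i\theta}$. The oscillation of a function on a circle is at
most half of its variation, and $\dd_\theta\log|p|=-\dd_t\arg p$.
On a ray without zeros of $p$ the variation of $\arg p$ equals
$\int_0^\pi Z\,d\phi$. Hence
\begin{equation}\label{chain}
2I(\log|p|)\le\int_0^{2\pi}\!\!\int_0^\pi Z\,d\phi\,d\theta
\le\int_0^{2\pi}\!\!\int_0^\pi V\,d\phi\,d\theta=\pi^2(n-1).
\end{equation}
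For the last equality, note that the coefficients with indices $j$ and
$j+1$ have opposite signs on a set of $\phi\in[0,\pi]$ whose measure is
the angle between $v_j(\theta)$ and $v_{j+1}(\theta)$. The mean of this
angle over $\theta$ is $\pi/2$.

Suppose that $d_{j+1}-d_j\ne d_j-d_{j-1}$ for some $1<j<n$. Dividing
$p$ by its $j$-th term, we may assume that $c_j=1$ and $d_j=0$. The
sinusoids $\Im v_{j-1}$ and $\Im v_{j+1}$ have different frequencies.
They are therefore orthogonal, and their product is positive on some
interval. Choose $\theta_0$ in this interval so that
$\Im v_l(\theta_0)\ne0$ for all $l\ne j$ and all positive roots of
$P_{\theta_0,0}$ are simple. The last condition excludes only a null
set, by Sard's theorem for the function $\arg z$ on the smooth curve
$\{\Im p=0,\ p'\ne0\}$. Near $(\theta_0,0)$ the number $Z$ is constant,
while $V$ jumps by $2$ as $\phi$ crosses $0$. Thus $Z<V$ on an open set,
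and the second inequality in \eqref{chain} is strict.

Finally, if all differences $d_{j+1}-d_j$ equal $g\ge2$, then
$p(z)=z^{d_1}\tilde p(z^g)$, where $\tilde p$ has $n$ terms, and
$I(\log|p|)=I(\log|\tilde p|)/g$.
\end{proof}

Put $m_p(t)=\min_{|z|=e^t}|p(z)|$ and $L_p(t)=\sum_j|c_j|e^{d_jt}$.

\begin{cor}\label{minmod}
$\displaystyle\int_\R\log\frac{L_p}{m_p}\,dt\le\frac{2\pi^2}3(n-1).$
\end{cor}

\begin{proof}
Let $y_j=|c_j|e^{d_jt}$, $L_j=y_1+\dots+y_j$ and
$Y_j=\max(y_1,\dots,y_j)$. For $j\ge2$ the function
$s_j=\log(y_j/L_{j-1})$ has derivative at least $1$, and
$$\frac{L_j}{Y_j}
=\frac{L_{j-1}+y_j}{\max(L_{j-1},y_j)}\cdot
\frac{\max(L_{j-1},y_j)}{\max(Y_{j-1},y_j)}
\le(1+e^{-|s_j|})\frac{L_{j-1}}{Y_{j-1}}.$$
Since $\int_\R\log(1+e^{-|s|})\,ds=\pi^2/6$, we obtain
$\int_\R\log(L_p/Y_n)\,dt\le\frac{\pi^2}6(n-1)$.
By Cauchy's inequality $Y_n\le\max_{|z|=e^t}|p|$, so it remains to add
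the bound of Lemma \ref{descartes}.
\end{proof}

\section{Leading terms and random weights.}
\label{leading}
We return to $f$. For $x\in\R^2$ and $\alpha\in S$ put
$$u_\alpha(x)=|a_\alpha|e^{\langle\alpha,x\rangle},\qquad
M=\sum_{\alpha\in S}u_\alpha .$$
The letter $\Lambda$ always denotes a line through at least two points
of $S$. Given positive {\em weights} $\xi_\alpha$, $\alpha\in S$,
we write $\tilde u_\alpha=u_\alpha/\xi_\alpha$.

\begin{defn}
Let $\alpha,\beta$ be distinct points of $S\cap\Lambda$. The segment
$[\alpha,\beta]$ is {\em leading} if there is $x\in\R^2$ with
$$\min(\tilde u_\alpha(x),\tilde u_\beta(x))>\tilde u_\gamma(x)
\quad\text{for all }\gamma\in S\setminus\Lambda.$$
Let $K_\Lambda$ be the union of the leading segments on $\Lambda$, and
$S_\Lambda$ the set of their endpoints. The points of $S_\Lambda$ cut
$K_\Lambda$ into segments, called the {\em links} of $\Lambda$.
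A {\em block} of $\Lambda$ is the intersection of $S_\Lambda$ with a
connected component of $K_\Lambda$.
\end{defn}

A block with $n$ points accounts for $n-1$ links, and $n\ge2$.

\begin{lem}\label{planar}
For any weights, all lines together have at most $3k-6$ links.
Consequently $\sum_\Lambda\#S_\Lambda\le6(k-2)$.
\end{lem}

\begin{proof}
We show that $K_\Lambda\cap K_{\Lambda'}\subset S_\Lambda$ for
$\Lambda\ne\Lambda'$. Let $o$ be a common point of leading segments
$[\alpha,\beta]\subset\Lambda$ and $[\gamma,\omega]\subset\Lambda'$, and
let $x,x'$ be points of $\R^2$ at which these segments are leading.
We may assume that $o=\lambda\alpha+(1-\lambda)\beta$ with
$0<\lambda<1$. Then $\alpha,\beta\notin\Lambda'$.
Write also $o=\kappa\gamma+(1-\kappa)\omega$ with $0\le\kappa\le1$.
The ratio
$$\tilde u_\gamma^{\,\kappa}\,\tilde u_\omega^{\,1-\kappa}\big/
\tilde u_\alpha^{\,\lambda}\,\tilde u_\beta^{\,1-\lambda}$$
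is constant on $\R^2$, and it is greater than $1$ at $x'$.
If $0<\kappa<1$, then $\gamma,\omega\notin\Lambda$, and the ratio would
be less than $1$ at $x$. So $o$ is an endpoint, say $o=\gamma$.
Then $\tilde u_\gamma(x)>\min(\tilde u_\alpha(x),\tilde u_\beta(x))$.
Hence $[\alpha,\gamma]$ is leading and $o\in S_\Lambda$.

It follows that two links can meet only at a common endpoint. They are
thus the edges of a simple plane graph with at most $k$ vertices, and
Euler's formula gives the bound.
\end{proof}

By {\em random weights} we mean independent $\xi_\alpha$, each with
density $e^{-\xi}$ on $(0,\infty)$. Define
$$\Phi=\frac1{M^3}\sum_{\{\alpha,\beta,\gamma\}}u_\alpha u_\beta u_\gamma,$$
where the sum is over unordered non-collinear triples in $S$.

\begin{lem}\label{triangles}
$\displaystyle\int_{\R^2}\Phi\,dx\le k-\frac52.$
\end{lem}

\begin{proof}
For a non-collinear triple there is exactly one $x$ with
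$\tilde u_\alpha(x)=\tilde u_\beta(x)=\tilde u_\gamma(x)$. Call the
triple a face if all the other $\tilde u_\omega(x)$ are smaller than
this common value. Faces span cells of the regular subdivision of
$\Delta$ given by the heights $\log(|a_\omega|/\xi_\omega)$. This
subdivision can be refined to a triangulation with vertices in $S$, so
there are at most $2k-5$ faces.

Now take random weights. The substitution
$$(\xi_\alpha,\xi_\beta,\xi_\gamma)
=\tau\cdot(u_\alpha(x),u_\beta(x),u_\gamma(x))$$
is a diffeomorphism from $(0,\infty)\times\R^2$ onto $(0,\infty)^3$.
Its Jacobian has absolute value $J\tau^2u_\alpha u_\beta u_\gamma$, where
$J=|\det(\beta-\alpha,\gamma-\alpha)|\ge1$. The triple is a face exactly
when $\xi_\omega>\tau u_\omega(x)$ for all the other $\omega\in S$.
This event has probability
$$J\int_{\R^2}\int_0^\infty\tau^2u_\alpha u_\beta u_\gamma\,
e^{-\tau M}\,d\tau\,dx
=2J\int_{\R^2}\frac{u_\alpha u_\beta u_\gamma}{M^3}\,dx.$$
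Summing over the triples gives $2\int\Phi\,dx\le2k-5$.
\end{proof}

\section{Proof of Theorem \ref{main}: the body and the tentacles.}
For each line $\Lambda$ put
$M_\Lambda=\sum_{\alpha\in S\cap\Lambda}u_\alpha$ and
$R_\Lambda=M-M_\Lambda$. We divide the amoeba into the {\em tentacles}
$T_\Lambda$ and the {\em body} $\am_0$:
$$T_\Lambda=\{x\in\am\ |\ R_\Lambda(x)\le M_\Lambda(x)/10\},\qquad
\am_0=\am\setminus\bigcup_\Lambda T_\Lambda.$$
The triangle inequality shows that
\begin{equation}\label{balanced}
u_\alpha(x)\le M(x)/2\qquad\text{for all }x\in\am,\ \alpha\in S.
\end{equation}

\subsection{The body.}
\begin{lem}\label{body}
$\Area(\am_0)\le\frac{484}9(k-\frac52)$.
\end{lem}

\begin{proof}
By Lemma \ref{triangles} it suffices to prove that $\Phi\ge9/484$ on
$\am_0$. Fix $x\in\am_0$ and rescale the numbers $u_\alpha=u_\alpha(x)$
so that $M=1$. Choose $\Lambda$ for which $\eta=R_\Lambda$ is minimal.
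Then $\eta>1/11$.

Any two distinct points of $S$ span a line, and the terms off this line
have sum at least $\eta$. By \eqref{balanced},
$$6\Phi\ge\eta\Bigl(1-\sum_\alpha u_\alpha^2\Bigr)\ge\eta/2.$$
So $\Phi\ge1/36>9/484$ if $\eta\ge1/3$.

Let $\eta\le1/3$. The terms on $\Lambda$ have sum $1-\eta$ and are at
most $1/2$, so the sum of their squares is at most
$\frac14+(\frac12-\eta)^2$. Counting only the triples with two points on
$\Lambda$, we get
$$\Phi\ge\frac\eta2\Bigl((1-\eta)^2-\frac14-\bigl(\tfrac12-\eta\bigr)^2\Bigr)
=\frac{\eta(1-2\eta)}4.$$
The minimum of this concave function on $[\frac1{11},\frac13]$ is $9/484$.
\end{proof}

\subsection{A single tentacle.}
Fix $\Lambda$. After a monomial change of coordinates and multiplication
of $f$ by a monomial, $\Lambda$ is the first coordinate axis. These
operations preserve areas and the ratios of the $u_\alpha$.
Write $x=(t,y)$. The terms of $f$ on $\Lambda$ form a Laurent polynomial
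$p(z_1)$, and $M_\Lambda=L_p(t)$.

We have $R_\Lambda=R_++R_-$, where $R_+$ and $R_-$ are the sums over the
points of $S$ above and below $\Lambda$. Since the exponents are
integers,
\begin{equation}\label{slope}
\dd_y\log R_+\ge1,\qquad\dd_y\log R_-\le-1,
\end{equation}
whenever these sums are non-empty. At a zero of $f$ the remaining terms
cancel $p$, so
\begin{equation}\label{window}
m_p(t)\le R_\Lambda(t,y)\le L_p(t)/10\qquad\text{on }T_\Lambda.
\end{equation}

Many lines may contain many points of $S$ each, so applying Corollary
\ref{minmod} to the whole of $p$ would be too costly. We apply it only
to the blocks, and charge the other terms according to their size.

Suppose that $T_\Lambda\ne\emptyset$ and that both sums $R_\pm$ are
non-empty. Let $X$ be the projection of $T_\Lambda$ to the $t$-axis, and
put
$$r(t)=\min_yR_\Lambda(t,y)>0.$$
The function $\log R_\Lambda$ is convex, hence so is $\log r$. Define
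$$w_\alpha=\sup_{t\in X}\min\Bigl(1,\frac{u_\alpha(t)}{r(t)}\Bigr)
\quad(\alpha\in S\cap\Lambda),\qquad
W_\Lambda=\sum_{\alpha\in S\cap\Lambda}w_\alpha.$$
For all other lines put $W_\Lambda=0$. In the next lemma links and
blocks refer to the weights $\xi_\alpha=1$, and $\ell_\Lambda$ is the
number of links of $\Lambda$.

\begin{lem}\label{tentacle}
$\Area(T_\Lambda)\le\frac{4\pi^2}3\,\ell_\Lambda+\frac85\,W_\Lambda$.
\end{lem}

\begin{proof}
If one of the sums $R_\pm$ is empty, then $\inf_yR_\Lambda=0$. In this
case all segments with endpoints in $S\cap\Lambda$ are leading, and $p$
has $\ell_\Lambda+1$ terms. By \eqref{slope} and \eqref{window} the
section of $T_\Lambda$ over $t$ has measure at most $\log(L_p/m_p)$, and
Corollary \ref{minmod} gives the claim.

Now let both sums be non-empty, and let $t\in X$. Put
$m^*=\max(m_p,r)$. If $(t,y)\in T_\Lambda$, then one of $R_\pm(t,y)$
lies between $m^*/2$ and $L_p/10$. By \eqref{slope} the section of
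$T_\Lambda$ over $t$ has measure at most
\begin{equation}\label{section}
2\log\frac{L_p}{5m^*}.
\end{equation}

For each block of $\Lambda$ take the sum $q$ of the corresponding terms
of $p$, and let $H(t)\ge0$ be the sum of $\log(L_q/m_q)$ over the blocks.
By Corollary \ref{minmod},
\begin{equation}\label{blocks}
\int_\R H\,dt\le\frac{2\pi^2}3\ell_\Lambda.
\end{equation}
Call $\alpha\in S\cap\Lambda$ large at $t$ if $u_\alpha(t)>r(t)$, and
small otherwise. Let $s(t)$ be the sum of $u_\alpha(t)/r(t)$ over the
small $\alpha$. We claim that
\begin{equation}\label{truncate}
L_p/m^*\le(1+2s)e^H.
\end{equation}
If no point is large, then $L_p=sr$ and this is clear. If exactly one
point is large, let $q$ be the corresponding term. Otherwise any two
large points span a leading segment, as one sees at the point $(t,y)$
where $R_\Lambda=r(t)$. So all large points lie in one block, and we let
$q$ be the polynomial of that block. In both cases
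$1\le L_q/m_q\le e^H$, and all terms of $p-q$ are small. Therefore
$$L_p\le L_q+sr,\qquad m_q\le m_p+sr\le(1+s)m^*.$$
This gives $L_p/m^*\le(1+s)L_q/m_q+s$, and \eqref{truncate} follows.

Next we estimate $s$. For $\alpha=(j,0)\in S$ the function
$g_\alpha=\log(u_\alpha/r)$ is concave, with right derivative
$g_\alpha'=j-(\log r)'$. At each $t$ at most one $\alpha$ has
$|g_\alpha'|<1/2$. Hence $s\le1+s_1$, where $s_1$ is the sum of
$e^{g_\alpha}$ over the small $\alpha$ with $|g_\alpha'|\ge1/2$.
If $\alpha$ is small at $t\in X$, then $e^{g_\alpha(t)}\le w_\alpha$.
Each of the sets $\{g_\alpha'\ge1/2\}$ and $\{g_\alpha'\le-1/2\}$ is an
interval on which $g_\alpha$ is monotone. Using $g_\alpha$ as the
variable, we see that the integral of $e^{g_\alpha}$ over the part of
such an interval where $e^{g_\alpha}\le w_\alpha$ is at most
$2w_\alpha$. Thus
\begin{equation}\label{small}
\int_Xs_1\,dt\le4W_\Lambda.
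\end{equation}

For $v>0$ we have $\log v\le v/2+\log2-1<v/2-3/10$.
So by \eqref{truncate} the quantity \eqref{section} is at most
$$2H+2\log\frac{3+2s_1}5\le2H+\frac25s_1.$$
Integrate over $X$ and use \eqref{blocks} and \eqref{small}.
\end{proof}

\subsection{Summation over the tentacles.}
\begin{lem}\label{weights}
$\sum_\Lambda W_\Lambda\le\frac{40}3(k-2)$.
\end{lem}

\begin{proof}
Take random weights. Let $W_\Lambda\ne0$ and $\alpha\in S\cap\Lambda$.
We show that $\alpha\in S_\Lambda$ with probability at least
$\frac9{20}w_\alpha$. The lemma then follows by taking expectations in
Lemma \ref{planar}.

In the coordinates used above, fix $t\in X$ and a point $x=(t,y)$ with
$R_\Lambda(x)=r(t)$. Rescale the numbers $u_\omega=u_\omega(x)$ so that
$r(t)=1$, and put $a=u_\alpha$, $b=M_\Lambda-u_\alpha$. Some point of
$T_\Lambda$ lies over $t$, and the terms on $\Lambda$ do not depend on
$y$. Hence $a+b\ge10$, and $a\le\frac{11}{20}(a+b)$ by \eqref{balanced}.
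In particular $b\ge1$.

The three random variables
$$\frac{\xi_\alpha}{u_\alpha},\qquad
\min_{\beta\in S\cap\Lambda,\ \beta\ne\alpha}\frac{\xi_\beta}{u_\beta},\qquad
\min_{\gamma\in S\setminus\Lambda}\frac{\xi_\gamma}{u_\gamma}$$
are independent and exponential, with rates $a$, $b$ and $1$. If the
third is the largest, then some segment $[\alpha,\beta]\subset\Lambda$ is
leading at $x$, so $\alpha\in S_\Lambda$. This event has probability
$$\int_0^\infty(1-e^{-a\tau})(1-e^{-b\tau})e^{-\tau}\,d\tau
=\frac{ab}{(a+1)(b+1)}\cdot\frac{a+b+2}{a+b+1}
\ge\frac{ab}{(a+1)(b+1)}.$$
If $a\le1$, then $b\ge9$ and the last fraction is at least $9a/20$.
If $a\ge1$, then $ab\ge a+b-1$, so
$$\frac{(a+1)(b+1)}{ab}\le1+\frac{a+b+1}{a+b-1}\le\frac{20}9.$$
In both cases $\alpha\in S_\Lambda$ with probability at least
$\frac9{20}\min(1,a)$. Now take the supremum over $t\in X$.
\end{proof}

By Lemma \ref{planar} we have $\sum_\Lambda\ell_\Lambda\le3(k-2)$.
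Lemmas \ref{body}, \ref{tentacle} and \ref{weights} now give
$$\Area(\am)\le\Bigl(\frac{484}9+4\pi^2+\frac{64}3\Bigr)(k-2).$$
Since $\frac{484}9+\frac{64}3<76<8\pi^2$, Theorem \ref{main} is proved.

\subsection{The corollaries.}
\begin{proof}[Proof of Corollary \ref{sharp}]
The triangle with vertices $(0,1)$, $(1,-1)$, $(k-2,0)$ contains $k$
lattice points and has area $k-\frac52$. A Harnack polynomial for it
gives the first lower bound.

For the second, note that a non-collinear set of at least four points
has an extreme point whose removal leaves it non-collinear. Removing
such points from $\Delta\cap\Z^2$ one at a time, we find a convex lattice
polygon $\Delta'\subset\Delta$ of positive area with $k-v$ lattice
points. By Pick's formula $\Area(\Delta')\ge(k-v-2)/2$. Let $h$ be a
Harnack polynomial for $\Delta'$, and let
$f_\epsilon=h+\epsilon\sum z^\alpha$, with $\alpha$ running over the
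vertices of $\Delta$. For small $\epsilon\ne0$ it has Newton polygon
$\Delta$ and at most $k$ terms. By Sard's theorem, for almost every $x$
in the amoeba of $h$ the restriction of $h$ to $\Log^{-1}(x)$ has a
non-degenerate zero. Such an $x$ lies in the amoeba of $f_\epsilon$ for
all small $\epsilon$, and Fatou's lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{multiples}]
By Pick's formula the amoeba of $h$ has area at least $\pi^2(n-2)/2$.
It is contained in the amoeba of any non-zero multiple. If the multiple
has $k$ terms, Theorem \ref{main} gives $n-2\le24(k-2)$.
\end{proof}

\section{Proof of Theorem \ref{sides}: monomials missing from the sides.}
Let $N_f(x)$ be the Ronkin function, that is, the mean of $\log|f|$ over
$\Log^{-1}(x)$. We use the following facts from \cite{PR}, which are
recalled in \cite[Section 3]{MR}. The function $N_f$ is convex, its
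subgradients lie in $\Delta$, and every Borel set $E\subset\am$ satisfies
\begin{equation}\label{MA}
\Area(E)\le\pi^2\Area(\dd N_f(E)),
\end{equation}
where $\dd N_f(E)$ is the set of subgradients at points of $E$.

\subsection{The part of the amoeba along one side.}
The next lemma is the classical device of projecting a Riesz mass onto
a ray.

\begin{lem}\label{subharmonic}
Let $U\not\equiv-\infty$ be subharmonic on $\C^*$, and suppose that
$U(z)\le C+\max(a\log|z|,b\log|z|)$ with $a\le b$.
Then $I(U)\le\frac{\pi^2}2(b-a)$.
\end{lem}

\begin{proof}
The function $U-a\log|z|$ is at most $C+(b-a)\log^+|z|$, so it extends
to a subharmonic function of logarithmic growth on $\C$. Its Riesz
measure $\sigma$ has mass at most $b-a$. By the Hadamard representation
\cite[Chapter 4]{HK} the function equals
$$c+\int_{|\zeta|\le1}\log|z-\zeta|\,d\sigma(\zeta)
+\int_{|\zeta|>1}\log|1-z/\zeta|\,d\sigma(\zeta).$$
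On each circle the oscillation of an integral is at most the integral of
the oscillations. Finally, $I(\log|z-\zeta|)\le\pi^2/2$ for every
$\zeta$, by Lemma \ref{descartes}.
\end{proof}

For a side $\delta$ let $\Delta_\delta$ be the set of points of $\Delta$
at lattice distance less than $1$ from $\delta$. Let $\nu_\delta$ be the
number of lattice points of $\delta$ outside $S$.

\begin{lem}\label{oneside}
There is a Borel set $\am_\delta\subset\R^2$ such that
$\dd N_f(\am\setminus\am_\delta)$ is disjoint from $\Delta_\delta$ and
$$\Area(\am_\delta)\le\pi^2\bigl(\Area(\Delta_\delta)-\nu_\delta/2\bigr).$$
The inequality is strict if $\nu_\delta>0$.
\end{lem}

\begin{proof}
Choose coordinates in which $f=\sum_{j=0}^dp_j(z)w^j$ with $p_0p_d\ne0$,
and $p_0$ corresponds to $\delta$. Let $l$ be the length of $\delta$, and
let $[a,b]\times\{1\}$ be the section of $\Delta$ at height $1$. Then
$p_0$ has $l+1-\nu_\delta$ terms and
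$\Area(\Delta_\delta)=(l+b-a)/2$.

Away from the zeros of $p_0p_d$, let $w_1,\dots,w_d$ be the roots of
$f(z,\cdot)$, and put $G(z)=\min_j\log|w_j|$. The numbers $p_0/w_j$ are
the roots of the monic polynomial
$$\zeta^d+\sum_{j=1}^dp_j(z)p_0(z)^{j-1}\zeta^{d-j}.$$
Hence $G=\log|p_0|-U$, where $U$ is the logarithm of the spectral radius
of the companion matrix. This matrix is holomorphic on $\C^*$, so $U$ is
subharmonic by Vesentini's theorem \cite[Section 6.4]{Ra}. The standard
bound for the roots of a monic polynomial gives
$$e^U\le2\max_{1\le j\le d}|p_jp_0^{j-1}|^{1/j}.$$
By convexity of $\Delta$, the exponents of $p_jp_0^{j-1}$ lie in
$[ja,jb]$. So Lemma \ref{subharmonic} applies to $U$. Together with
Lemma \ref{descartes} it yields
$$I(G)\le I(\log|p_0|)+I(U)\le\frac{\pi^2}2(l-\nu_\delta+b-a),$$
and the last inequality is strict if $\nu_\delta>0$.

Let $\am_\delta$ consist of the finitely many lines $t=\log|z_0|$, where
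$z_0\in\C^*$ is a zero of $p_0p_d$, and of the other points $(t,y)$ with
$$\min_{|z|=e^t}G\le y\le\max_{|z|=e^t}G.$$
Its area is $I(G)$. A point $(t,y)$ of $\am\setminus\am_\delta$ cannot
lie below the minimum, so it lies above the maximum. Then $f(z,\cdot)$
has a root in the disc $|w|<e^y$ for every $z$ with $|z|=e^t$. By
Jensen's formula the left derivative of $N_f$ in $y$ at this point is at
least $1$. Thus every subgradient there has second coordinate at
least $1$.
\end{proof}

\subsection{The inequality and the case of equality.}
We prove \eqref{sideineq}, with strict inequality if $\nu>0$.

Suppose first that two of the chosen sides are parallel and at lattice
distance $1$. In suitable coordinates $f=p_0(z)+p_1(z)w$, and all
lattice points of $\Delta$ lie on these two sides. By Lemma
\ref{descartes} and Pick's formula,
$$\Area(\am)=I(\log|p_0/p_1|)\le\frac{\pi^2}2(k-2)
=\pi^2\Bigl(\Area(\Delta)-\frac\nu2\Bigr),$$
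and the inequality is strict if $\nu>0$.

Otherwise the sets $\Delta_\delta$ of the chosen sides are pairwise
disjoint. The vertices of $\Delta$ belong to $S$, so
$\nu=\sum\nu_\delta$. Applying \eqref{MA} to
$E=\am\setminus\bigcup\am_\delta$ and using Lemma \ref{oneside}, we get
\begin{align*}
\Area(\am)&\le\pi^2\Bigl(\Area(\Delta)-\sum_\delta\Area(\Delta_\delta)\Bigr)
+\sum_\delta\Area(\am_\delta)\\
&\le\pi^2\Bigl(\Area(\Delta)-\frac\nu2\Bigr).
\end{align*}
Again the last inequality is strict if $\nu>0$.

Equality in \eqref{sideineq} therefore forces $\nu=0$ and
$\Area(\am)=\pi^2\Area(\Delta)$, so $f$ is a Harnack polynomial, by the
theorem of Mikhalkin and Rullg{\aa}rd. Conversely, a Harnack polynomial
has $\Area(\am)=\pi^2\Area(\Delta)$. Then \eqref{sideineq} forces
$\nu=0$, and equality holds. This proves Theorem \ref{sides}.

\end{document}
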